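\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}

\begin{document}

\title[Euclidean and inhomogeneous spectra]{The complement of the Euclidean spectrum in the inhomogeneous spectrum of a real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Euclidean and inhomogeneous spectra of a real quadratic field $K$ record how well the points of $K$, and those of $\Kb=K\otimes\R$, can be approximated in norm by integers of $K$.

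Barnes and Swinnerton-Dyer proved in 1952 that the two spectra have the same supremum: $M_1(K)=M_1(\Kb)$. A field whose second minima differ was announced in 1995, but the example was withdrawn in 2000, and it has remained unknown whether such a field exists.

We show that it does. For an explicit family of fields, which includes $\Q(\sqrt{4335185})$, there are infinitely many successive inhomogeneous minima. All of them except the first are irrational, and they decrease to the \emph{second} Euclidean minimum. For the same fields, the inhomogeneous spectrum contains a Cantor set of positive Hausdorff dimension which is disjoint from the closure of the Euclidean spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a real quadratic field with ring of integers $\OK$, and extend the norm $N$ to the plane $\Kb=K\otimes_\Q\R$. The \emph{minimum} of a point $\xi\in\Kb$ is
$$M(\xi):=\inf_{\eta\in\OK}|N(\xi-\eta)|.$$
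The \emph{Euclidean spectrum} and the \emph{inhomogeneous spectrum} of $K$ are, respectively,
$$\spec(K):=\{M(\xi):\xi\in K\}\qquad\text{and}\qquad\spec(\Kb):=\{M(\xi):\xi\in\Kb\}.$$
The supremum $M_1(K)$ of the first set is the Euclidean minimum of $K$. If it is an isolated point of $\spec(K)$, the supremum of the remaining values is the second Euclidean minimum $M_2(K)$, and one continues in this way for as long as the minima are isolated. The inhomogeneous minima $M_1(\Kb),M_2(\Kb),\dots$ are obtained from $\spec(\Kb)$ in the same manner.

Davenport \cite{Da} found in 1947 that $\Q(\sqrt5)$ has an infinite sequence of isolated inhomogeneous minima, all of them taken at points of $K$. In 1952, Barnes and Swinnerton-Dyer \cite{BS1}, \cite{BS2} proved that
$$M_1(K)=M_1(\Kb)$$
for every real quadratic field, and that this number is rational whenever it is isolated. Godwin \cite{Go} showed in 1963 that the second minimum need not be isolated.

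This leads to the question of whether $M_2(K)=M_2(\Kb)$ always holds as well. Lemmermeyer \cite{Le} announced in 1995 that, for $K=\Q(\sqrt{69})$, the number $M_2(\Kb)$ is isolated and larger than $M_2(K)$. However, Cavallar and Lemmermeyer \cite{CL} later proved that the two second minima of this field coincide and are not isolated. To our knowledge, no field with $M_2(K)\neq M_2(\Kb)$ has been found since.

The later general results we know of say that the two spectra are close to each other. Cerri \cite{Ce} proved that they are equal for every number field of unit rank at least two which is not a CM field. For real quadratic fields, Ramsey \cite{Ra} proved that the minima of the points with \emph{coordinates} in $K$ are dense in $\spec(\Kb)$, and deduced that every isolated inhomogeneous minimum belongs to $K$. We refer to the survey \cite{Le} for the older literature.

\subsection{Statement of the main results}

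For $s\in\Z$, let
\begin{equation}\label{e.D}
D(s):=(14580s^2-11018s+2081)^2+4(90s-34)^2 .
\end{equation}
Our first theorem answers the question above. It shows that infinitely many inhomogeneous minima can lie between the first two Euclidean minima.

\begin{theorem}\label{t.1}
Suppose that $D(s)$ is squarefree, and let $K=\Q(\sqrt{D(s)})$. Then $M_j(\Kb)$ is defined and isolated for every $j\geq1$, it is irrational for every $j\geq2$, and
$$M_1(K)=M_1(\Kb)>M_2(\Kb)>M_3(\Kb)>\cdots>\lim_{j\to\infty}M_j(\Kb)=M_2(K).$$
\end{theorem}

In particular, $\spec(K)$ is not dense in $\spec(\Kb)$, so the points with coordinates in $K$ cannot be replaced by the points of $K$ in Ramsey's theorem. Our second theorem says that the closure of $\spec(K)$ misses much more than a sequence.

\begin{theorem}\label{t.2}
For the fields of Theorem \ref{t.1}, the set $\spec(\Kb)\setminus\overline{\spec(K)}$ contains a Cantor set of positive Hausdorff dimension.
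\end{theorem}

We check in Appendix \ref{s.squarefree} that $D(0)=4335185$ is squarefree. This gives:

\begin{corollary}\label{c.example}
The field $K=\Q(\sqrt{4335185})$ satisfies $M_2(K)<M_2(\Kb)$.
\end{corollary}

\begin{remark}\label{r.infinite}
By the theorem on squarefree values of quartics in the recent preprint \cite{OA}, Theorems \ref{t.1} and \ref{t.2} apply to infinitely many fields; see Appendix \ref{s.squarefree}. Nothing else in this article depends on \cite{OA}. When $D(s)$ is not squarefree, our proofs give the same conclusions for the quadratic order of discriminant $D(s)$.
\end{remark}

\begin{remark}
Barnes and Swinnerton-Dyer conjectured that $M_1(\Kb)$ is always rational and isolated. Our fields have this property, and we make no claim about the conjecture in general.
\end{remark}

\subsection{Units, toral automorphisms, and the two spectra}

The function $M$ is defined on the torus $\Kb/\OK$. Multiplication by a unit of infinite order is a hyperbolic automorphism of this torus. It preserves $M$, and its periodic points are exactly the points of $K/\OK$. Thus $\spec(\Kb)$ is the set of values of $M$ on all orbits, and $\spec(K)$ is the set of its values on periodic orbits.

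The method of Barnes and Swinnerton-Dyer for studying the top of these spectra is to confine the points of large minimum to a small region, and then to follow their orbits. We use this method too. For our fields the region is a neighbourhood of a single point of order two, and all estimates can be made by hand.

\subsection{Ideas behind the proof of Theorem \ref{t.1}}

An orbit which leaves one extremal periodic orbit and converges to another may have a minimum only slightly below $M_1(\Kb)$. If there is an equally good orbit going back, the two can be joined into long periodic orbits with almost the same minimum. This is what happens for $\Q(\sqrt{69})$ in \cite{CL}, where the connecting orbit returns to the periodic orbit that it left. We therefore look for two extremal periodic orbits such that passing from the first to the second costs less than coming back.

In the family \eqref{e.D}, the orbits of large minimum are coded by arbitrary bi-infinite sequences of signs, and their minima are compared by a lexicographic rule. The extremal sequences are the two constant ones. A change of sign from $+$ to $-$ is cheap. A change from $-$ to $+$ is more expensive, and it is least expensive in the middle of the word $\pl\mi\mi\pl\pl\mi$. Hence the next best sequences are
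$$\cdots\pl\pl\pl\,(\mi\mi\pl\pl)^n\,\mi\mi\mi\cdots,\qquad n=0,1,2,\dots$$
None of them is periodic. Their minima decrease to that of the periodic sequence with period $\mi\mi\pl\pl$, which gives $M_2(K)$.

\subsection{Ideas behind the proof of Theorem \ref{t.2}}

Lower in the spectrum, we find a range of values which forces the presence of a certain word. In that range the word can only be continued to the left by $\cdots\pl\pl\pl$, so it cannot occur in a periodic sequence. On the right it has a Cantor set of admissible continuations. This type of argument goes back to Freiman's proof \cite{Fr} that the classical Markov and Lagrange spectra differ. Matheus and Moreira \cite{MM} used it, with a free tail on one side, to obtain subsets of positive dimension in the difference of those spectra.

\subsection{Organization of the article}

Section \ref{s.prelim} introduces coordinates adapted to our fields. In Section \ref{s.local} we locate the points of large minimum, and in Section \ref{s.coding} we express their minima in terms of sequences of signs. Theorems \ref{t.1} and \ref{t.2} are proved in Sections \ref{s.top} and \ref{s.cantor}. Appendix \ref{s.squarefree} deals with the squarefree values of $D(s)$.

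\section{Some preliminaries}\label{s.prelim}

Fix $s\in\Z$ and put
$$g=1458s-551,\qquad \nu=90s-34,\qquad H=g\nu+5,\qquad q=g^2+81,$$
$$P=\frac{g\nu-5}{9}=14580s^2-11018s+2081,\qquad D=D(s)=P^2+4\nu^2 .$$
These integers satisfy
\begin{equation}\label{e.ident}
81\nu=5g+1,\qquad gH+1=\nu q,\qquad H^2+4\nu=81D,
\end{equation}
together with the congruences
$$g\equiv7\pmod 9,\qquad \nu\equiv6\pmod{10},\qquad H\equiv1\pmod{18},\qquad D\equiv1\pmod 4.$$
We use the following bounds without further comment:
$$|g|\geq551,\quad|\nu|\geq34,\quad H>|g\nu|\geq18734,\quad 0<\frac{\nu}{g}<\frac{H}{g^2}<0.0618 .$$

The integral form $f(u,v)=\nu(v^2-u^2)-Puv$ has discriminant $D$ and satisfies $f(v,-u)=-f(u,v)$. We replace $(u,v)$ by the coordinates $(w,u)$, where $w=gu-9v$. Then $\Z^2$ becomes the lattice
$$\Lambda=\{(w,u)\in\Z^2: u\equiv4w\pmod 9\},$$
and, by \eqref{e.ident}, the form $81f$ becomes
$$F(w,u)=\nu w^2-Hwu-u^2 .$$
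Since $F(0,9)=-81$, the form $f$ represents $-1$, and hence also $1$. So $f$ is equivalent to the principal form of discriminant $D$. From now on $D$ is squarefree and $K=\Q(\sqrt D)$. We may then identify $\Kb$, $K$, $\OK$ and $N$ with $\R^2$, $\Q^2$, $\Lambda$ and $F/81$. Viewing $\xi\in\R^2/\Lambda$ as a coset, we have
$$81\,M(\xi)=\inf_{p\in\xi}|F(p)| .$$

Consider the linear maps
$$R(w,u)=\Big(\frac{qu-gw}{9},\frac{gu-w}{9}\Big),\qquad S(w,u)=(w,-Hw-u),\qquad U=SR .$$
In the coordinates $(u,v)$, the map $R$ is $(u,v)\mapsto(v,-u)$. Hence $R\Lambda=\Lambda$, $R^2=-\mathrm{id}$ and $F\circ R=-F$. Moreover, a vector $p$ lies in $\Lambda$ if and only if the second coordinates of $p$ and $Rp$ are integers. We also have $S\Lambda=\Lambda$, $S^2=\mathrm{id}$ and $F\circ S=F$. So $R$ and $S$ act on the torus and preserve $M$.

Let
$$t=\frac{qH+2g}{9},\qquad\varepsilon=\frac{t+\sqrt{t^2+4}}{2},\qquad\rho=\varepsilon^{-1},$$
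so that $t=\varepsilon-\rho$. Write $w^+=(qu-gw)/9$ for the first coordinate of $R(w,u)$. Substituting $u=(gw+9w^+)/q$ and using \eqref{e.ident}, we get
\begin{equation}\label{e.factor}
\frac{q^2}{81}F=w^2-tww^+-(w^+)^2=(\rho w-w^+)(\varepsilon w+w^+).
\end{equation}
Comparing discriminants gives $t^2+4=q^2D$. Thus $\varepsilon\in K$, and its conjugate is $-\rho$. In the coordinates $(w,w^+)$, the map $U$ is $(w,w^+)\mapsto(w^+,w-tw^+)$. It is hyperbolic, and its eigenlines are the two lines on which $F$ vanishes. In particular, $\xi\in\Q^2/\Lambda$ if and only if $\xi$ is periodic under $U$.

Finally, we put
$$z=\Big(\frac12,-\frac52\Big),\qquad F_0=F(z)=\frac{5H+\nu-25}{4}=\frac{81\nu^2}{4}.$$
Then $2z\in\Lambda$ and $1.249H<F_0<1.251H$. For $\delta=(a,-e)$ we have
\begin{equation}\label{e.expand}
F(\pm z+\delta)=F_0\pm\ell(\delta)+F(\delta),\qquad\ell(\delta)=\Big(\frac{5H}{2}+\nu\Big)a+\Big(\frac H2-5\Big)e .
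\end{equation}

\section{Localization of the points of large minimum}\label{s.local}

We study the set
$$\Omega:=\{\xi\in\R^2/\Lambda:81\,M(\xi)\geq F_0-4\},$$
which is invariant under $R$ and $S$.

\begin{lemma}\label{l.local}
Every $\xi\in\Omega$ has a unique representative $z+\delta$ with $\delta=(a,-e)$, $|ga|\leq3.7$ and $|ge|\leq18.2$. It satisfies $|g(5a+e)|\leq0.27$ and
\begin{equation}\label{e.cost}
0.999\,|\ell(\delta)|+0.00308\,g^2(5a-e)^2\leq4 .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is clear. Since $(1,4)$ and $(0,9)$ form a basis of $\Lambda$, there is a representative $(x,y)$ with $0\leq x<1$ and $-5\leq y<4$.

Suppose that $y>0$. As $x(1-x)y(4-y)\leq1$, one of the two representatives $(x,y)$ and $(x-1,y-4)$ has $|wu|\leq1$. At that point $|F|\leq H+|\nu|+16<F_0-4$, which is impossible.

Hence $(x,y)=z+\delta$ with $|a|\leq1/2$ and $|e|\leq5/2$. Both representatives $\pm z+\delta$ have $wu\leq0$, $|w|\leq1$ and $|u|\leq5$. So $F\geq-|\nu|-25$ at these points, and $\xi\in\Omega$ forces $F(\pm z+\delta)\geq F_0-4$. Writing $\ell=\ell(\delta)$, we obtain $|\ell|-F(\delta)\leq4$ from \eqref{e.expand}.

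The discriminant of the form $(X,Y)\mapsto F(Xz+Y\delta)$ is
$$\ell^2-4F_0F(\delta)=81D\,(5a-e)^2/4 .$$
Therefore
$$|\ell|\Big(1-\frac{|\ell|}{4F_0}\Big)+\frac{D}{4\nu^2}(5a-e)^2\leq4 .$$
Here $D/(4\nu^2)\geq P^2/(4\nu^2)>0.00308\,g^2$. The crude bound $|\ell|\leq(5H+|\nu|)/2<3F_0$ shows that the first term is at least $|\ell|/4$. So $|\ell|\leq16$, and \eqref{e.cost} follows.

Put $\tau_\pm=g(5a\pm e)$. By \eqref{e.cost}, we have $|\ell|\leq4.01$ and $|\tau_-|\leq36.04$. Since $H(5a+e)/2=\ell-\nu a+5e$, we get
$$|\tau_+|\leq\frac{2|g\ell|}{H}+\frac{|\nu|/5+5}{H}\big(|\tau_+|+|\tau_-|\big)\leq0.236+0.0007\,(|\tau_+|+36.04).$$
Thus $|\tau_+|\leq0.27$. The bounds on $ga=(\tau_++\tau_-)/10$ and $ge=(\tau_+-\tau_-)/2$ follow.
\end{proof}

Next we describe the action of $R$ and $S$ near $z$.

\begin{lemma}\label{l.digits}
Let $\delta=(a,-e)$ and $\delta'=(a',-e')$, with $|a|,|a'|<1/2$. Then:
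\begin{itemize}
\item[(i)] $R(z+\delta)\equiv z+\delta'$ modulo $\Lambda$ if and only if both $ge+a-9e'$ and $ge'+a'+9e$ are odd multiples of $9/2$;
\item[(ii)] $S(z+\delta')\equiv z+\delta$ modulo $\Lambda$ if and only if $a=a'$ and $Ha-e'-e$ is an odd multiple of $9/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The second coordinate of $R(z+\delta)$ is $-9\nu/2-(ge+a)/9$, and $\nu$ is even. Let $p=R(z+\delta)-(z+\delta')$, so that $Rp=-(z+\delta)-R(z+\delta')$. Modulo $1$, the second coordinates of $p$ and $Rp$ are
$$\frac12-\frac{ge+a-9e'}{9}\qquad\text{and}\qquad\frac12+\frac{ge'+a'+9e}{9}.$$
This proves (i). For (ii), note that
$$S(z+\delta')-(z+\delta)=(a'-a,\ 5-H/2-Ha'+e'+e)$$
and that $5-H/2\in9/2+9\Z$.
\end{proof}

Let $\xi\in\Omega$. By Lemmas \ref{l.local} and \ref{l.digits}, the points $U^j\xi$ and $RU^j\xi$ have representatives $z+\delta_j$ and $z+\delta'_j$ with
\begin{equation}\label{e.delta}
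\delta_j=(a_j,-e_j),\qquad\delta'_j=(a_{j+1},-e'_j),
\end{equation}
and there are odd integers $m_j,m'_j,k_j$, which we call the \emph{digits} of $\xi$, such that
\begin{equation}\label{e.system}
\begin{aligned}
ge_j+a_j-9e'_j&=\tfrac92m_j,\\
ge'_j+a_{j+1}+9e_j&=\tfrac92m'_j,\\
Ha_j-e'_{j-1}-e_j&=\tfrac92k_j .
\end{aligned}
\end{equation}

\begin{lemma}\label{l.ell}
Every solution of \eqref{e.system} satisfies
\begin{align*}
4\ell(\delta_j)&=9(5k_j+\nu m_j)+5m'_j+E_j,\\
4\ell(\delta'_j)&=9(5k_{j+1}+\nu m'_j)-5m_j+E'_j,
\end{align*}
where
\begin{align*}
E_j&=2\nu a_j+10(e'_{j-1}-e_j)+(2e'_j-10a_{j+1})/9,\\
E'_j&=2\nu a_{j+1}+10(e_{j+1}-e'_j)-(2e_j-10a_j)/9 .
\end{align*}
\end{lemma}

\begin{proof}
The first equation gives $He_j=\nu(\frac92m_j-a_j+9e'_j)+5e_j$. The second gives
$$9\nu e'_j=\frac{5g+1}{9}\,e'_j=\frac52m'_j-\frac59a_{j+1}-5e_j+\frac19e'_j .$$
Hence
$$He_j=\frac92\nu m_j+\frac52m'_j-\nu a_j+\frac{e'_j-5a_{j+1}}{9}.$$
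In the same way,
$$He'_j=\frac92\nu m'_j-\frac52m_j-\nu a_{j+1}-\frac{e_j-5a_j}{9}.$$
Now substitute these expressions and the third equation into $4\ell=10Ha+4\nu a+2He-20e$.
\end{proof}

Let $k$ denote the odd integer $(1-\nu)/5=7-18s$.

\begin{corollary}\label{c.digits}
The digits of a point of $\Omega$ satisfy $m_j=\pm1$, $m'_j=m_{j+1}$ and $k_j=km_j$ for all $j\in\Z$.
\end{corollary}

\begin{proof}
The bounds in Lemma \ref{l.local} give
$$|E_j|,|E'_j|\leq2\cdot0.0618\cdot3.7+\frac{373}{551}<1.2$$
and $|\frac92m_j-ge_j|,\ |\frac92m'_j-ge'_j|\leq0.31$. In particular, $|m_j|,|m'_j|\leq3$. Put $r_j=5k_j+\nu m_j$. Since the digits are odd and $\nu\equiv6\pmod{10}$, we have $r_j\equiv m_j\pmod{10}$.

Suppose that $|m_j|=3$. Then $|r_j|\geq3$, so Lemma \ref{l.ell} gives
$$|\ell(\delta_j)|\geq(27-15-1.2)/4=2.7 .$$
Also $|ge_j|\geq13.19$, so $|g(5a_j-e_j)|\geq2\cdot13.19-0.27>26$. The left side of \eqref{e.cost} then exceeds $2.6+2$, a contradiction.

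Thus $m_j=\pm1$. If $r_j\neq m_j$, then $|r_j|\geq9$ and $|\ell(\delta_j)|>16$, which again contradicts \eqref{e.cost}. So $r_j=m_j$, that is, $k_j=km_j$.

The same argument applied to $\delta'_j$ gives $m'_j=\pm1$ and $k_{j+1}=km'_j$. Hence $m'_j=m_{j+1}$.
\end{proof}

\section{Coding by sequences of signs}\label{s.coding}

Let $\Sigma=\{\pm1\}^\Z$, and let $\sigma$ be the shift, $(\sigma c)_i=c_{i+1}$. We now show that every $m\in\Sigma$ occurs in Corollary \ref{c.digits}, and we compute the corresponding minimum. Put
$$C=\frac{q(H-k)}{2},\qquad L=\frac{5q-8g}{18},$$
$$A=\frac{L-4\rho}{C\rho},\qquad B=\frac{C-4\varepsilon-L}{C\rho},\qquad\gamma=\Big(\frac{C\rho}{q}\Big)^2 .$$
We have $|k|<0.0004H$, $0.276q<L<0.279q$ and $\varepsilon>t>2000q$. It follows that $C/t$ and $C\rho$ lie between $4.49$ and $4.51$, and that
\begin{equation}\label{e.AB}
0.06\,q<A<0.07\,q,\qquad0.1\,\varepsilon<B<0.12\,\varepsilon .
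\end{equation}

\begin{lemma}\label{l.solve}
Let $m\in\Sigma$, $m'_j=m_{j+1}$ and $k_j=km_j$. Then \eqref{e.system} has a unique bounded solution. It depends continuously on $m$, and
\begin{equation}\label{e.small}
|ga_j|\leq1,\qquad|ge_j|\leq5,\qquad|ge'_j|\leq5 .
\end{equation}
In terms of $b_j=\frac92m_j-a_j$, it is given by
\begin{equation}\label{e.eb}
qe_j=gb_j+9b_{j+1},\qquad qe'_j=gb_{j+1}-9b_j,
\end{equation}
\begin{equation}\label{e.series}
b_{j+1}-\rho b_j=C\rho\sum_{i\geq0}(-\rho)^im_{j+1+i},\qquad b_{j+1}+\varepsilon b_j=C\sum_{i\geq0}\rho^im_{j-i}.
\end{equation}
\end{lemma}

\begin{proof}
The first two equations of \eqref{e.system} are equivalent to \eqref{e.eb}. The third then becomes
$$b_{j+1}+tb_j-b_{j-1}=Cm_j .$$
As $t>2$, this equation has a unique bounded solution, and $|b_j|\leq C/(t-2)<4.52$. Its left side can be written in the two forms
$$(b_{j+1}-\rho b_j)+\varepsilon(b_j-\rho b_{j-1})=(b_{j+1}+\varepsilon b_j)-\rho(b_j+\varepsilon b_{j-1}).$$
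Iterating gives \eqref{e.series}, and hence continuity. Finally, \eqref{e.eb} gives the bounds on $e_j$ and $e'_j$, and then $H|a_j|\leq\frac92|k|+0.02\leq|\nu|$.
\end{proof}

For this solution, define $\delta_j$ and $\delta'_j$ by \eqref{e.delta}, and let $\xi(m)$ be the class of $z+\delta_0$. By Lemma \ref{l.digits}, $U^j\xi(m)=\xi(\sigma^jm)$ is the class of $z+\delta_j$, and $RU^j\xi(m)$ is the class of $z+\delta'_j$. Hence the orbit of $\xi(m)$ under the group $G$ generated by $R$ and $S$ consists of the classes of $z\pm\delta_j$ and $z\pm\delta'_j$.

\begin{lemma}\label{l.others}
If $p\in\xi(m)$ and $|F(p)|\leq1.3H$, then the $G$-orbit of $p$ contains one of the vectors $z\pm\delta_j$, $z\pm\delta'_j$.
\end{lemma}

\begin{proof}
By \eqref{e.small}, every vector in $Gp$ differs from a vector of $z+\Lambda$ by at most $0.01$ in each coordinate. So its coordinates are at least $0.49$ in absolute value.

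Choose $(w,u)\in Gp$ such that $|u|$ is at most $1.01$ times the infimum of the absolute value of the second coordinate on $Gp$. Let $v=(gu-w)/9$ and $\bar v=-Hw-u$ be the second coordinates of $R(w,u)$ and $S(w,u)$. Then $|u|\leq1.01|v|$, $|u|\leq1.01|\bar v|$, and
$$F(w,u)=-9\nu wv-5wu-u^2=\nu w^2+u\bar v .$$

Suppose that $|w|>|gu|/4$. We claim that $|wv|\geq0.75|g|u^2$. This is clear if $|v|\geq3|u|$. Otherwise $|w|=|gu-9v|\geq0.95|gu|$, and the claim follows again. The first expression for $F$ now gives
$$|F|\geq(9|\nu|-5.05)|wv|-u^2\geq(6.6\,g\nu-1)u^2>1.3H,$$
a contradiction.

Hence $|w|\leq|gu|/4$, and so $|\nu|w^2\leq H|wu|/4$. Also $H|w|\leq|u|+|\bar v|\leq2.01|\bar v|$. The second expression for $F$ gives $|F|\geq0.247H|wu|$. Thus $|wu|<5.3$, and $|w|,|u|<11$. It follows that
$$H|wu|\leq|F|+121(|\nu|+1)<1.53H .$$
The nearby vector $(X/2,Y/2)$ of $z+\Lambda$ therefore satisfies $|XY|\leq4\cdot1.53/0.98^2<7$. Here $X$ and $Y$ are odd and $Y\equiv4X\pmod 9$. The only possibilities are $(X,Y)=\pm(1,-5)$. As $-\mathrm{id}\in G$, this proves the lemma.
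\end{proof}

For $c\in\Sigma$, define
$$\alpha(c)=\sum_{i\geq0}(-\rho)^ic_0c_1\cdots c_i,\qquad\beta(c)=\sum_{i\geq0}\rho^ic_{-1}c_{-2}\cdots c_{-1-i},$$
$$\Phi(c)=(A-\alpha(c))(B+\beta(c)).$$
The \emph{dual} of $c$ is the sequence $\hat c$ given by $\hat c_i=-c_{-1-i}$. It is obtained by reading $c$ backwards and changing all signs, and it satisfies $\alpha(\hat c)=-\beta(c)$ and $\beta(\hat c)=-\alpha(c)$. We put
$$\mu(c)=\inf_{j\in\Z}\min\{\Phi(\sigma^jc),\Phi(\sigma^j\hat c)\}.$$

\begin{proposition}\label{p.coding}
The map $m\mapsto\xi(m)$ is a continuous bijection from $\Sigma$ onto $\Omega$. If $c_j=m_jm_{j+1}$ for all $j$, then
$$M(\xi(m))=\gamma\,\mu(c)\geq\frac{F_0-3.9}{81},$$
and $\xi(m)\in K/\OK$ if and only if $c$ is periodic.
\end{proposition}

\begin{proof}
By \eqref{e.small}, the errors in Lemma \ref{l.ell} are now less than $0.32$ in absolute value, and so are $F(\delta_j)$ and $F(\delta'_j)$. Since $5k+\nu=1$, that lemma shows that $m_j\ell(\delta_j)$ and $m_j\ell(\delta'_{j-1})$ lie between $0$ and $(9+5+0.32)/4=3.58$. By \eqref{e.expand} and Lemma \ref{l.others}, we conclude that
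$$81\,M(\xi(m))=\inf_{j\in\Z}\min\{F(z-m_j\delta_j),\,F(z-m_j\delta'_{j-1})\}\geq F_0-3.9 .$$
Thus $\xi(m)\in\Omega$, and its digits $m_j$ are the given ones. So the map is injective. It is surjective by Corollary \ref{c.digits} and Lemma \ref{l.solve}.

By \eqref{e.eb}, the $(w,w^+)$-coordinates of $z-m_j\delta_j$ and of $z-m_j\delta'_{j-1}$ are
$$(m_jb_j-4,\ m_jb_{j+1}-L)\qquad\text{and}\qquad(m_jb_j-4,\ -m_jb_{j-1}-L).$$
Write $\alpha=\alpha(\sigma^jc)$ and $\beta=\beta(\sigma^jc)$. From \eqref{e.factor} and \eqref{e.series} we get
\begin{align*}
\tfrac1{81}F(z-m_j\delta_j)&=q^{-2}(L-4\rho-C\rho\alpha)(C-4\varepsilon-L+C\rho\beta)=\gamma\,\Phi(\sigma^jc),\\
\tfrac1{81}F(z-m_j\delta'_{j-1})&=q^{-2}(L-4\rho+C\rho\beta)(C-4\varepsilon-L-C\rho\alpha)=\gamma\,\Phi(\sigma^{-j}\hat c).
\end{align*}
This is the formula for $M$. Finally, the bijection conjugates $\sigma$ to $U$, and $m$ is periodic if and only if $c$ is.
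\end{proof}

Every $c\in\Sigma$ comes from some $m\in\Sigma$. It therefore remains to study the function $\mu$.

\section{Inhomogeneous minima above the second Euclidean minimum}\label{s.top}

\subsection{Comparison of sequences}

We inspect the positions of a sequence in the order
$$0,\ -1,\ 1,\ -2,\ 2,\ -3,\ \dots$$
A position $n\geq0$ is \emph{favourable} for $c$ if $c_0c_1\cdots c_n=(-1)^{n+1}$. A position $-n<0$ is favourable for $c$ if $c_{-1}\cdots c_{-n}=1$. The first position at which two sequences differ is favourable for exactly one of them.

\begin{lemma}\label{l.order}
Let $c\neq\tilde c$. If the first position at which they differ is favourable for $c$, then $\Phi(c)>\Phi(\tilde c)$. In particular, $\Phi$ is injective.
\end{lemma}

\begin{proof}
With the obvious notation, we have $|\alpha|,|\beta|<2$ and
$$\Phi(c)-\Phi(\tilde c)=(\tilde\alpha-\alpha)(B+\beta)+(\beta-\tilde\beta)(A-\tilde\alpha).$$
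If the position is $n\geq0$, then $\tilde\alpha-\alpha\geq\rho^n$ and $|\beta-\tilde\beta|\leq3\rho^n$. If it is $-n<0$, then $\beta-\tilde\beta\geq\rho^{n-1}$ and $|\alpha-\tilde\alpha|\leq3\rho^n$. It suffices to know that
$$B-2>3(A+2)\qquad\text{and}\qquad A-2>3\rho(B+2).$$
Both inequalities follow from \eqref{e.AB} and $\varepsilon>2000q$.
\end{proof}

We write $\pl$ and $\mi$ for the signs $\pm1$, a bar for infinite repetition, and an asterisk for position $0$. An \emph{ascent} is an occurrence of the word $\mi\pl$. We say that $c$ is \emph{centred at an ascent} if $c=\cdots\mi\pl^*\cdots$. By Lemma \ref{l.order},
\begin{equation}\label{e.types}
\Phi(\cdots\mi\pl^*\cdots)<\Phi(\cdots\pl\pl^*\cdots)<\Phi(\cdots\mi^*\cdots),
\end{equation}
whatever the omitted signs are. So, if $c$ has an ascent, only the shifts of $c$ and $\hat c$ centred at ascents matter for $\mu(c)$.

\subsection{The largest values of $\mu$}

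Consider the sequences
$$h_n=\overline{\pl}\,(\mi\mi\pl\pl)^n\,\overline{\mi}\quad(n\geq0),\qquad\pi=\overline{\mi\mi\pl^*\pl},$$
where $\pi$ is periodic in both directions. Each of them is a shift of its own dual.

\begin{lemma}\label{l.chain}
We have $\mu(\overline{\pl})=\mu(\overline{\mi})>\mu(h_0)>\mu(h_1)>\cdots$, and $\mu(h_n)\to\mu(\pi)=\Phi(\pi)$.
\end{lemma}

\begin{proof}
The two constant sequences are dual to each other. By \eqref{e.types}, we have $\mu(\overline{\pl})=\mu(\overline{\mi})=\Phi(\overline{\pl})$ and $\mu(\pi)=\Phi(\pi)$.

Position $1$ is favourable for any sequence $\cdots\pl\pl^*\pl\cdots$. Hence $\mu(h_0)=\Phi(\overline{\pl}\,\pl^*\overline{\mi})$, and this is less than $\Phi(\overline{\pl})$. Since $h_1$ has an ascent, \eqref{e.types} gives $\mu(h_1)<\mu(h_0)$.

For $i,j\geq0$, let
$$c^{i,j}=\overline{\pl}\,(\mi\mi\pl\pl)^i\,\mi\mi\pl^*\pl\,(\mi\mi\pl\pl)^j\,\overline{\mi}.$$
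For $n\geq1$ we have $\mu(h_n)=\min_{i+j=n-1}\Phi(c^{i,j})$. The sequence $c^{i,j}$ first differs from $c^{i,j+1}$ at position $4j+4$, and from $c^{i+1,j}$ at position $-(4i+5)$. Both positions are favourable for $c^{i,j}$. So $\Phi(c^{i,j})$ is strictly decreasing in $i$ and in $j$. By continuity, it tends to $\Phi(\pi)$ as $i,j\to\infty$. The lemma follows.
\end{proof}

\begin{lemma}\label{l.classify}
If $\mu(c)>\mu(\pi)$, then $c$ is constant or is a shift of some $h_n$.
\end{lemma}

\begin{proof}
A sequence without ascents is constant or is a shift of $h_0$. Suppose now that $c$ has an ascent.

The positions $1,-2,2,-3$ are all favourable for $\pi$. By Lemma \ref{l.order}, every shift of $c$ centred at an ascent must agree with $\pi$ at these positions. In other words, every ascent of $c$ is the middle of the word $\pl\mi\mi\pl\pl\mi$. Thus a maximal run of signs $\mi$ which is followed by $\pl$ has length two, and so does a maximal run of signs $\pl$ which is preceded by $\mi$.

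It follows that $c$ consists of a string of blocks $\mi\mi\pl\pl$, preceded by $\overline{\pl}$ if the string has a first block, and followed by $\overline{\mi}$ if it has a last one. If the string were infinite, $\pi$ would be a limit of shifts of $c$, and we would have $\mu(c)\leq\Phi(\pi)$. So the string is finite.
\end{proof}

\subsection{End of proof of Theorem \ref{t.1}}

By Proposition \ref{p.coding}, every point with minimum at least $\gamma\mu(\pi)$ lies in $\Omega$. By Lemmas \ref{l.chain} and \ref{l.classify}, the elements of $\spec(\Kb)$ above $\gamma\mu(\pi)$ are therefore exactly
$$M_1(\Kb)=\gamma\mu(\overline{\pl}),\qquad M_{n+2}(\Kb)=\gamma\mu(h_n)\quad(n\geq0).$$
These numbers are isolated, and they decrease to $\gamma\mu(\pi)$. The sequences $\overline{\pl}$ and $\pi$ are periodic, while the $h_n$ are not. Hence
$$M_1(K)=\gamma\mu(\overline{\pl})\qquad\text{and}\qquad M_2(K)=\gamma\mu(\pi).$$

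It remains to prove that $x=\gamma\mu(h_n)$ is irrational. Let $\xi\in\Omega$ correspond to $h_n$. We saw in the proof of Lemma \ref{l.chain} that the infimum defining $\mu(h_n)$ is attained. So $x=|N(p)|$ for some $p\in\xi$. By \eqref{e.factor}, we have $N=-\lambda\lambda'$, where $\lambda$ and $\lambda'$ are conjugate linear forms over $K$. We label them so that $\lambda$ vanishes on the contracting eigenline of $U$.

Since $h_n$ is eventually constant to the right, there is a point $\eta\in\Omega$, corresponding to a constant sequence, such that $U^j(\xi-\eta)\to0$ as $j\to+\infty$. The stable set of $0$ in the torus is the image of the contracting eigenline. Hence $\lambda(p)=\lambda(p_1)$ for some $p_1\in\eta$. This vector lies in $\Q^2$ and satisfies $|N(p_1)|\geq M_1(K)$. In the same way, using the left end of $h_n$, we find $p_2\in\Q^2$ with $\lambda'(p)=\lambda'(p_2)$ and $|N(p_2)|\geq M_1(K)$.

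Thus $x=\pm\lambda(p_1)\lambda'(p_2)$ belongs to $K$, and its norm has absolute value
$$|N(p_1)N(p_2)|\geq M_1(K)^2>x^2 .$$
A rational number $x$ has norm $x^2$, so $x$ is irrational. This proves Theorem \ref{t.1}. \qed

\begin{remark}
The proof gives the closed formulas
$$M_1(\Kb)=\gamma\Big(A-\frac1{1+\rho}\Big)\Big(B+\frac1{1-\rho}\Big),\qquad M_2(\Kb)=\gamma\Big(A-\frac1{1-\rho}\Big)\Big(B+\frac1{1-\rho}\Big).$$
For $K=\Q(\sqrt{4335185})$, the first of these numbers is $289-\frac{7265139}{158074886}$.
\end{remark}

\section{A Cantor set away from the Euclidean spectrum}\label{s.cantor}

Let $Z\subset\Sigma$ be the set of sequences which read
$$\pl\pl\pl\pl\pl\pl\pl\,\mi\mi\,\pl^*\pl\pl\pl\pl\pl\,\mi$$
at the positions $-9,\dots,6$. For $c\in Z$, the positions $-2,\dots,-9$ and $6$ are favourable, and the positions $2$ and $4$ are not.

\begin{proposition}\label{p.gap}
The set $\gamma\Phi(Z)$ is disjoint from the closure of $\spec(K)$.
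\end{proposition}

\begin{proof}
Let $c$ be periodic. After replacing $c$ by a shift of $c$ or of $\hat c$, we may assume that $\mu(c)=\Phi(c)$. We claim that $c\notin Z$.

Otherwise $c$ is periodic, is not constant, and contains seven consecutive signs $\pl$. So it has a shift
$$\tilde c=\cdots\mi\pl^*\pl\pl\pl\pl\pl\pl\cdots .$$
The first position at which $c$ and $\tilde c$ differ is one of $-2,\dots,-6$ or $6$, and so it is favourable for $c$. Then $\Phi(\tilde c)<\Phi(c)=\mu(c)$, which is absurd.

By Proposition \ref{p.coding}, $\spec(K)$ is therefore contained in the compact set
$$\gamma\Phi(\Sigma\setminus Z)\cup[0,(F_0-4)/81].$$
This set does not meet $\gamma\Phi(Z)$, because $\Phi$ is injective and $\gamma\Phi\geq(F_0-3.9)/81$.
\end{proof}

Let $\Theta$ be the set of right-infinite concatenations of the blocks $\mi\mi\pl\pl$ and $\mi\mi\pl\pl\pl\pl$. For $\theta\in\Theta$, put
$$c^\theta=\overline{\pl}\,\mi\mi\,\pl^*\pl\pl\pl\pl\pl\,\theta\in Z .$$

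\begin{proposition}\label{p.cantor}
We have $\mu(c^\theta)=\Phi(c^\theta)$ for all $\theta\in\Theta$.
\end{proposition}

\begin{proof}
Apart from $c^\theta$ itself, every shift of $c^\theta$ or of its dual which is centred at an ascent has one of the forms
$$\cdots\mi\mi\pl^*\pl\mi\cdots\qquad\text{or}\qquad\cdots\pl\pl\mi\mi\pl^*\pl\pl\pl\mi\cdots .$$
Such a sequence first differs from $c^\theta$ at position $2$ or $4$, respectively. Neither position is favourable for $c^\theta$, and we conclude by Lemma \ref{l.order} and \eqref{e.types}.
\end{proof}

These two propositions give the following precise form of Theorem \ref{t.2}.

\begin{theorem}
The set $\{\gamma\Phi(c^\theta):\theta\in\Theta\}$ is a Cantor set contained in $\spec(\Kb)\setminus\overline{\spec(K)}$. Its Hausdorff dimension is $\log\psi/(2\log\varepsilon)$, where $\psi=1.3247\dots$ is the real root of $\psi^3=\psi+1$.
\end{theorem}

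\begin{proof}
The inclusion follows from Propositions \ref{p.coding}, \ref{p.gap} and \ref{p.cantor}.

The function $\alpha$ depends only on the positions $0,1,2,\dots$, so it is defined on $\Theta$. It is injective there, as we saw in the proof of Lemma \ref{l.order}. If a word $W$ has even length $n$ and an even number of signs $\mi$, then $\alpha(W\theta)-\rho^n\alpha(\theta)$ does not depend on $\theta$. Hence $\alpha(\Theta)$ is a self-similar Cantor set made of two disjoint pieces, with ratios $\rho^4$ and $\rho^6$. Its dimension $d$ solves $\rho^{4d}+\rho^{6d}=1$, that is, $\varepsilon^{2d}=\psi$.

Finally, $\beta(c^\theta)$ does not depend on $\theta$. So $\gamma\Phi(c^\theta)$ is a non-constant affine function of $\alpha(\theta)$.
\end{proof}

\appendix

\section{Squarefree values of $D(s)$}\label{s.squarefree}

\subsection{The value at $s=0$}

We have $D(0)=2081^2+68^2=5\cdot867037$. Since $2081$ and $68$ are coprime, every prime factor of $D(0)$ is congruent to $1$ modulo $4$. The remainders of $867037$ modulo the primes of this kind below $96$ are as follows:
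$$\begin{array}{c|cccccccccc}
\text{prime}&5&13&17&29&37&41&53&61&73&89\\\hline
\text{remainder}&2&2&3&24&16&10&10&44&16&88
\end{array}$$
As $867037<96^3$, this number has at most two prime factors. It is not a square, because it lies strictly between $931^2$ and $932^2$. Hence $D(0)$ is squarefree, and Corollary \ref{c.example} follows from Theorem \ref{t.1}.

\subsection{Infinitely many values}

It is proved in \cite{OA} that an irreducible quartic in $\Z[s]$, whose values are not all divisible by the square of one prime, takes squarefree values on a set of integers of positive density. We check that $D(s)$ satisfies these hypotheses.

There is no fixed square divisor, since $D(0)$ is squarefree. The polynomial is primitive, because its leading coefficient is $14580^2$, $\gcd(14580^2,D(0))=5$, and $5$ does not divide $D(1)=31855993$.

For irreducibility over $\Q$ we may use $\nu$ as the variable. We have $D=(P+2i\nu)(P-2i\nu)$ and
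$$45(P+2i\nu)=81\nu^2-(1-90i)\nu-25 .$$
The discriminant of this quadratic is $1-180i$. Its norm $180^2+1$ is not a square, so both factors of $D$ are irreducible over $\Q(i)$. Neither is proportional to a rational polynomial. Hence $D(s)$ is irreducible over $\Q$, which justifies Remark \ref{r.infinite}.

\end{document}
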